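\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\av}{av}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal quenched universality for deformed Wigner matrices}
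\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We fix a realisation of an $N\times N$ deformed Wigner matrix $H$ and sample one bulk gap of $H+xA$, using only a scalar random variable $x$ of size $N^{-a}$. We prove that the Kolmogorov distance between the resulting distribution and the Gaudin--Mehta law is of order $N^{-1/4+a/2+o(1)}$ for every $a<1/2$. The upper bound holds with very high probability, and both the exponent and the range of $a$ are sharp. For $K$ consecutive gaps of a single matrix the same argument gives the rate $K^{-1/2}$. It also gives annealed gap universality with rate $N^{-1/2+\epsilon}$ without any condition on the support of the entries.
\end{abstract}
\maketitle

\section{Introduction}

There are two ways to collect statistics of eigenvalue gaps. In the \emph{annealed} setting one draws many independent matrices and records one gap from each. In the \emph{quenched} setting the matrix is drawn once, and the statistics come from moving along its spectrum or from tuning a parameter. Experiments on a single quantum system are of the second kind, while the solution of the Wigner--Dyson--Mehta conjecture~\cite{ESY,TV,EY} concerns the first.

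Quenched universality was established by Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES}. They considered the \emph{monoparametric ensemble} $H+xA$, proposed by Gharibyan, Pattison, Shenker and Wells. Here $H$ is a deformed Wigner matrix, $A$ is deterministic with a traceless part of order one, and $x=N^{-a}\chi$ is a real random variable. For $a\le 1/100$ they showed that, outside a set of $H$ of probability $N^{-\kappa}$, the law of a bulk gap under $x$ is universal up to an error $N^{-\alpha}$ on smooth test functions. The exponents $\alpha,\kappa>0$ are small and unspecified. They proved a similar result for sampling along the spectrum, and they observed numerically that the convergence in the monoparametric ensemble is slow.

In this paper we determine the range of $a$ and the speed of convergence, and we make the exceptional probability smaller than any power of $N$. The Kolmogorov distance to the universal law is of order
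\[
N^{-\frac14+\frac a2+o(1)}\qquad\text{for all } 0\le a<\tfrac12,
\]
and there is no polynomial decay for $a\ge1/2$. The exponent has a simple meaning. A gap is renewed each time $x$ moves by $N^{-1/2}$, so $x$ produces about $N^{1/2-a}$ independent samples, and the error is the inverse square root of this number. The upper bound is a special case of Theorem~\ref{thm:main}, which allows an arbitrary joint distribution of the deformation and the index.

Two later developments are closely related. Cipolloni, Erd\H{o}s, Henheik and Kolupaiev~\cite{CEHK} proved the optimal decay of overlaps between eigenvectors of two deformations of one Wigner matrix. Their theorem identifies the scale $N^{-1/2}$ for eigenvectors and is an input to our proof. It does not address eigenvalue statistics. On the annealed side, Zhang~\cite{Zhang} combined Bourgade's relaxation estimate~\cite{Bourgade} with high moment matching. He obtained the Kolmogorov rate $N^{-1/2+\epsilon}$ for generalised Wigner matrices whose entries are supported on at least $p(\epsilon)$ points. For deformed Wigner matrices we obtain this rate without a support condition, so that Bernoulli entries are included.

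We keep from~\cite{CES} the principle that small overlaps decorrelate the gaps, but we implement it differently. We do not couple two Dyson Brownian motions (DBM) with weakly correlated noises, and we use no Green function comparison. Instead we apply the Ornstein--Uhlenbeck semigroup to the quenched distribution function and follow its high moments in time, with the law of the matrix kept fixed. This is the generator form of Stein's method~\cite{Barbour,Gotze}, closed by a self-improving bound in the spirit of~\cite{Bolthausen}. Besides the overlap bound, two estimates are needed.

The first is a \emph{smoothing} estimate. After a short time, the indicator function of a gap event becomes a smooth function of each matrix entry, with optimal bounds on all derivatives. We prove this by Gaussian integration by parts along a vector field that acts only on the eigenvalues near the gap.

The second is \emph{relaxation} at the optimal speed for an arbitrary bulk density. For the semicircle density this is due to Bourgade~\cite{Bourgade}, and we use his observable. We also use the interpolation of initial data from~\cite{LSY}, the short-range splitting from~\cite{EY}, and random characteristics as in~\cite{SW}. The new point is a sharp bound on the influence of distant particles, which lets us compare different densities and different dimensions.

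\subsection*{Notations and conventions}
For a matrix $A$ we write $\br{A}:=N^{-1}\Tr A$, $\mathring A:=A-\br A$, $|A|:=(A^*A)^{1/2}$ and $\|A\|_\HS^2:=\Tr A^*A$. The constants $c,C$, and those implicit in $\lesssim$ and $\sim$, do not depend on $N$. A quantity is \emph{negligible} if it is $\cO(N^{-C})$ for every $C$. An event holds \emph{with very high probability} (w.v.h.p.) if its complement has negligible probability. We write $X\prec Y$ or $X=\cO_\prec(Y)$ if $|X|\le N^\epsilon Y$ w.v.h.p.\ for every $\epsilon>0$, uniformly in all deterministic parameters. If the quantities involved are bounded by a power of $N$, then by Markov's inequality such an estimate can be integrated over a parameter, and it survives conditional expectations, up to a negligible error. We use this without comment.

\section{Main results}

\begin{assumption}[Wigner matrix]\label{ass:W}
The matrix $W=W^*$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). Its entries $w_{ab}$, $a\le b$, are independent and distributed as $N^{-1/2}\chi_{\mathrm{od}}$ for $a<b$ and as $N^{-1/2}\chi_{\mathrm d}$ for $a=b$. Both variables are centred and have all moments, $\E|\chi_{\mathrm{od}}|^2=1$, and $\E\chi_{\mathrm{od}}^2=0$ if $\beta=2$.
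\end{assumption}

Let $D=D^*$ be deterministic and in the symmetry class of $W$. Denote the ordered eigenvalues of $W+D$ by $\lambda_j^D$ and its orthonormal eigenvectors by $\bm u_j^D$. Let $M=M^D(z)$ solve the Matrix Dyson Equation
\begin{equation}\label{eq:MDE}
-M^{-1}=z-D+\br M,\qquad \Im M>0,\quad \Im z>0.
\end{equation}
The self-consistent density is $\rho^D(E):=\pi^{-1}\br{\Im M^D(E+\ii0)}$, and its quantiles are defined by $\int_{-\infty}^{\gamma_i^D}\rho^D=i/N$. Fix $C_0,c_1>0$. We consider the \emph{bulk pairs} and their rescaled gaps,
\[
\cP:=\bigl\{p=(D,i):\|D\|\le C_0,\ \rho^D(\gamma_i^D)\ge c_1\bigr\},\qquad
g_p=g_p(W):=N\rho^D(\gamma_i^D)\,(\lambda^D_{i+1}-\lambda^D_i).
\]
A sampling procedure is a deterministic probability measure $\nu$ on $\cP$. Its error is the $W$-dependent quantity
\[
\cK(\nu):=\sup_{y}\bigl|\nu\{p:g_p\le y\}-F_\beta(y)\bigr|,
\]
where $F_\beta$ is the Gaudin--Mehta distribution function, see Section~\ref{sec:GM}. We measure the spread of $\nu$ by
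\[
\sigma(\nu)^2:=\iint\frac{\nu(\dif p)\,\nu(\dif p')}{1+d(p,p')},\qquad d(p,p'):=\|\mathring D-\mathring D'\|_\HS^2+|i-i'|.
\]
The two terms in $d$ correspond to the two mechanisms of~\cite{CES}, rotation of the eigenbasis and sampling in the spectrum. Since $d\lesssim N$, we always have $\sigma(\nu)\gtrsim N^{-1/2}$.

\begin{theorem}[Quenched universality]\label{thm:main}
Under Assumption~\ref{ass:W}, for any $\epsilon,C>0$ there is $N_0$ such that for all $N\ge N_0$ and all probability measures $\nu$ on $\cP$,
\[
\Prob\bigl(\cK(\nu)>N^\epsilon\sigma(\nu)\bigr)\le N^{-C}.
\]
\end{theorem}

\subsection{The monoparametric ensemble}
Let $H=W+B$ and consider the $i$-th gap of $H+xA$.

\begin{assumption}\label{ass:x}
The matrices $A,B$ are deterministic, Hermitian and of bounded norm. We have $x=N^{-a}\chi$ with $a\ge0$, where $\chi$ has an $N$-independent, bounded and compactly supported density. Moreover, $(B+xA,i)\in\cP$ for almost every $x$.
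\end{assumption}

\begin{theorem}[Optimal range and rate]\label{thm:mono}
Under Assumptions~\ref{ass:W} and~\ref{ass:x}, let $\nu$ be the law of $(B+xA,i)$. Then
\begin{equation}\label{eq:monoupper}
\cK(\nu)\prec\bigl(1+N^{-a}\|\mathring A\|_\HS\bigr)^{-1/2}.
\end{equation}
If $\br{\mathring A^2}\ge c_0$ for a constant $c_0>0$, then this bound is attained:
\begin{equation}\label{eq:monosharp}
\E\cK(\nu)=N^{-\frac14(1-2a)_++o(1)}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:mono}
\begin{enumerate}
\item By~\eqref{eq:monosharp}, a bound $\cK\le N^{-\alpha}$ with probability $1-N^{-\kappa}$ holds for some $\alpha,\kappa>0$ if and only if $a<1/2$. Under the weaker regularity assumption on $\chi$ made in~\cite[Theorem 2.2]{CES}, Theorem~\ref{thm:main} still gives $\cK\prec N^{-c}$ for all $a<1/2$.
\item By a union bound, \eqref{eq:monoupper} holds for all bulk indices simultaneously.
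\item The bound~\eqref{eq:monoupper} remains true if $i$ depends on $x$, as it does for the gap at a fixed energy. If $1+|i(x)-i(x')|\gtrsim N|x-x'|$, as in the case $A=I$, then Theorem~\ref{thm:main} gives $\cK\prec N^{-(1-a)/2}$.
\item Replacing $\rho^D(\gamma_i^D)$ by $\rho^D(\lambda_i^D)$, as in~\cite{CES}, changes $g_p$ by $\cO_\prec(N^{-1})$ and does not affect any of the results.
\end{enumerate}
\end{remark}

\subsection{Spectral sampling and annealed universality}

\begin{theorem}[Gaps of a single matrix]\label{thm:samp}
Fix $D$, and let $\nu$ be uniform on $K$ bulk pairs $(D,i)$ with consecutive indices. Then $\cK(\nu)\prec K^{-1/2}$. If $K\le N^{1-c}$ for some $c>0$, then $\E\cK(\nu)=K^{-1/2}N^{o(1)}$.
\end{theorem}

\begin{theorem}[Annealed rate]\label{thm:ann}
Under Assumption~\ref{ass:W}, for any $\epsilon>0$ and uniformly in $p\in\cP$,
\[
\sup_y|\Prob(g_p\le y)-F_\beta(y)|\lesssim N^{-1/2+\epsilon}.
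\]
The constant depends on the law of $W$ only through bounds on its moments.
\end{theorem}

We do not remove the factors $N^{o(1)}$, and we do not claim that $\sigma(\nu)$ is sharp for every $\nu$. The annealed rate is conjectured in~\cite{Zhang} to be $N^{-1+\epsilon}$. The correlated ensembles and the multi-gap statistics that also appear in~\cite{CES} are not treated here.

\subsection{The Gaudin--Mehta distribution}\label{sec:GM}
The function $F_\beta$ is the limiting distribution function of the rescaled central gap of the GOE or GUE~\cite{EY}. It has the bounded density $E_\beta''$, where $E_\beta(y)$ is the probability that the sine process has no point in $[0,y]$, see~\cite{Mehta}. We have $\log E_\beta(y)=-(1+o(1))\beta\pi^2y^2/16$ as $y\to\infty$, see~\cite{VV}. Since $E_\beta(y)=\int_y^\infty(1-F_\beta)$ and $F_\beta$ is monotone, also
\begin{equation}\label{eq:tail}
\log(1-F_\beta(y))=-(1+o(1))\beta\pi^2y^2/16 .
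\end{equation}

\section{Quenched universality: Proof of the main results}\label{sec:main}

We use the standard consequences of the bulk local law~\cite{EKS,HKR}. We have $\|W\|\le3$ w.v.h.p., and for $(D,j)\in\cP$,
\begin{equation}\label{eq:rig}
|\lambda_j^D-\gamma_j^D|\prec N^{-1},\qquad\|\bm u_j^D\|_\infty^2\prec N^{-1}.
\end{equation}
These bounds are uniform over Wigner matrices with given moment bounds. By Lemma~\ref{lem:MDE}, a pair stays in the bulk, with $c_1/2$ in place of $c_1$, if $j$ is changed by at most $cN$ and $D$ is changed by a bounded matrix of Hilbert--Schmidt norm at most $c\sqrt N$. We adjust $C_0$ and $c_1$ accordingly without mention.

\subsection{Smoothed distribution functions}
Let $U$ be an independent GOE or GUE matrix with off-diagonal variance $1/N$. For $N^{-1}\le\tau\le N^{1/2}$ and $T:=\tau/N$ define
\[
W_\tau:=e^{-T/2}W+\sqrt{1-e^{-T}}\,U,\qquad
\phi_p=\phi_p(W;\tau,y):=\Prob_U\bigl(g_p(W_\tau)\le y\bigr).
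\]
This is a smooth function of $W$, and $\nabla$ denotes its Hilbert--Schmidt gradient. For $\alpha=(a,b)$ with $a\le b$, the symbol $\partial_\alpha^k$ stands for any $k$-th order derivative in the real coordinates of $w_{ab}$. Let $\mathcal N_\alpha$ be the set of matrices obtained from $W$ by changing $w_{ab}=\overline{w_{ba}}$ by at most one. The following four propositions are proved in Sections~\ref{sec:DBM}--\ref{sec:overlap}. They are uniform in $p,\tau,y,\alpha$.

\begin{proposition}[Relaxation]\label{pro:relax}
For $\tau\ge1$ we have $\sup_{\mathcal N_\alpha}|\phi_p-F_\beta(y)|\prec\tau^{-1}$.
\end{proposition}

\begin{proposition}[Smoothing]\label{pro:smooth}
For every fixed $k\ge1$,
\[
\sup_{\mathcal N_\alpha}|\partial^k_\alpha\phi_p|\prec
\begin{cases}\tau^{-k/2},&\tau\le1,\\ \tau^{-1},&\tau\ge1.\end{cases}
\]
For $\tau\le1$ and fixed $\epsilon>0$, both $\phi_p(W)-\bm1(g_p\le y)$ and $\partial_\alpha^k\phi_p(W)$ are negligible w.v.h.p.\ on the event $|g_p-y|\ge N^\epsilon\sqrt\tau$.
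\end{proposition}

\begin{proposition}[Gradient]\label{pro:grad}
Let $p=(D,i)$, and let $\bm u_j$ be the eigenvectors of $W+e^{T/2}D$. Then
\[
\nabla\phi_p=N\sum_ja_j\bm u_j\bm u_j^*,\qquad |a_j|\prec\frac{1}{\sqrt\tau\,(1+|j-i|)}.
\]
For any $L$, the corresponding coefficients of $\bar\phi_p:=\int_L^{L+1}\phi_p\,\dif y$ satisfy
\begin{equation}\label{eq:gradbar}
|\bar a_j|\prec\frac{\Prob_U(g_p(W_\tau)\ge L)}{(1+\tau+|j-i|)^2}+N^{-100}.
\end{equation}
\end{proposition}

\begin{proposition}[Overlaps]\label{pro:over}
For $p=(D,i)$ and $p'=(D',i')$ in $\cP$,
\begin{equation}\label{eq:over}
\sum_{j,k}\frac{|\br{\bm u_j^D,\bm u_k^{D'}}|^2}{(1+|j-i|)(1+|k-i'|)}\prec\frac1{1+d(p,p')}.
\end{equation}
\end{proposition}

\subsection{Upper bounds: Proof of Theorems~\ref{thm:main} and~\ref{thm:ann}}
Put $r:=N^{-1/2}$, $\sigma:=\sigma(\nu)$ and
\[
X_\tau(y):=\int\phi_p\,\nu(\dif p)-F_\beta(y).
\]
Propositions~\ref{pro:grad} and~\ref{pro:over} give
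\begin{equation}\label{eq:gradX}
N^{-2}\|\nabla X_\tau(y)\|_\HS^2\prec\sigma^2/\tau.
\end{equation}

\begin{lemma}\label{lem:stein}
Let $X_\tau$ be $X_\tau(y)$ or its average over an interval of $y$. Fix $\delta>0$, and let $N^{-1+2\delta}\le\tau_0\le1$ and $1\le\Lambda\le N$. Suppose that for every $k\ge1$,
\begin{equation}\label{eq:hyp}
|\partial_\alpha^kX_\tau|\prec\Lambda\tau^{(1-k)/2},\qquad\tau_0\le\tau\le1.
\end{equation}
Then $X_\tau\prec\Lambda\sigma$ for $\tau_0\le\tau\le N^{1/2}$, and for every $\epsilon>0$,
\begin{equation}\label{eq:var}
\E X_{\tau_0}^2=\frac2{\beta N^2}\int_{\tau_0}^{N^{1/2}}\E\|\nabla X_\tau\|_\HS^2\,\dif\tau+\cO(N^\epsilon\Lambda^2r\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\tau X=N^{-1}\mathcal LX$, where $\mathcal L=\frac1{\beta N}\nabla\cdot\nabla-\frac12W\cdot\nabla$ is the Ornstein--Uhlenbeck generator. Hence, for $n\ge1$,
\begin{equation}\label{eq:flow}
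\tau\partial_\tau\E X^n=-\frac{n(n-1)\tau}{\beta N^2}\E X^{n-2}\|\nabla X\|_\HS^2+\mathcal E_n,\qquad\mathcal E_n:=\frac\tau N\E\mathcal L(X^n).
\end{equation}
Apply the cumulant expansion to $\E W\cdot\nabla(X^n)$, up to a large order $k_0$. For the off-diagonal entries the second order terms cancel the Laplacian. Writing $\av$ for an average over indices, we obtain
\begin{equation}\label{eq:cum}
|\mathcal E_n|\lesssim\tau r^2\E\av_a|\partial_{aa}^2X^n|+\tau\sum_{k=3}^{k_0}r^{k-2}\E\av_\alpha|\partial_\alpha^kX^n|+N^{3-k_0\delta}.
\end{equation}
The last term bounds the remainder. Indeed, by Proposition~\ref{pro:smooth} each derivative costs $(1\wedge\tau)^{-1/2}$ on $\mathcal N_\alpha$, each order of the expansion gains $r$, and $r\le N^{-\delta}\sqrt{\tau_0}$. The event $|w_{ab}|>1/2$ contributes negligibly, because all derivatives are bounded deterministically by powers of $N$, see~\eqref{eq:crude}. We take $k_0$ so large that the remainder is at most $N^{-n-1}$.

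Let $b_k:=r^k|\partial_\alpha^kX|$ and $\kappa:=r/\sqrt\tau\le1$. By~\eqref{eq:hyp} for $\tau\le1$, by Proposition~\ref{pro:smooth} for $\tau\ge1$, and by~\eqref{eq:gradX},
\[
b_1\prec\Lambda r,\qquad b_2\prec\Lambda r\kappa,\qquad b_k\prec\Lambda r\kappa^2\ \ (k\ge3),\qquad\av_\alpha b_1^2\prec\sigma^2\kappa^2.
\]
The sum in~\eqref{eq:cum} is bounded by terms
\[
\E\Bigl[|X|^{n-q}\,\kappa^{-2}\av_\alpha\prod_{l=1}^qb_{k_l}\Bigr],\qquad 1\le q\le n,\quad\sum_l k_l\ge3 .
\]
In each of them
\[
\kappa^{-2}\av_\alpha\prod_lb_{k_l}\prec\Lambda^qr\sigma^{q-1}.
\]
For $q=1$ this holds because $k_1\ge3$. For $q\ge2$, apply Cauchy--Schwarz to two of the factors. Each of the two gains a factor $\kappa$. The factor $r$ comes from an index $k_l\ge2$ if $q=2$, and from a third factor if $q\ge3$. The first term in~\eqref{eq:cum} obeys the same bounds, since $\tau b_2\prec\Lambda r$ and $\tau b_1^2\prec\Lambda^2r^2$. Therefore
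\begin{equation}\label{eq:En}
|\mathcal E_n|\le N^\epsilon\sum_{q=1}^n\Lambda^qr\sigma^{q-1}\E|X|^{n-q}.
\end{equation}

For even $n$, we combine \eqref{eq:gradX}, \eqref{eq:flow}, \eqref{eq:En}, the bound $r\lesssim\sigma$ and Young's inequality to get
\[
|\tau\partial_\tau\E X^n|\le\frac{\E X^n}{\log N}+(N^{2\epsilon}\Lambda\sigma)^n.
\]
At $\tau=N^{1/2}$ we have $X\prec r$ by Proposition~\ref{pro:relax}. Gronwall's inequality in the variable $\log\tau$ now gives $\E X_\tau^n\le(N^{3\epsilon}\Lambda\sigma)^n$. This proves the first claim. Integrating~\eqref{eq:flow} with $n=2$ and using~\eqref{eq:En} proves~\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta>0$. Suppose that $\cK\prec\theta$ for some deterministic $\theta\in[N^{2\delta}\sigma,1]$. We show that then $\cK\prec N^{-\delta}\theta$. Starting from $\theta=1$, finitely many such steps give $\cK\prec N^{2\delta}\sigma$, which proves the theorem.

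Set $\tau_0:=N^{-2\delta}\theta^2\gtrsim N^{-1+2\delta}$. As $F_\beta$ is Lipschitz, for $\tau\in[\tau_0,1]$ we have
\[
\nu\{|g_p-y|\le N^\epsilon\sqrt\tau\}\lesssim N^\epsilon\sqrt\tau+\cK\prec N^{\delta}\sqrt\tau\qquad(\epsilon\le\delta).
\]
By Proposition~\ref{pro:smooth}, only these $p$ contribute to $\partial_\alpha^kX_\tau(y)$. So~\eqref{eq:hyp} holds with $\Lambda=N^\delta$, and Lemma~\ref{lem:stein} gives $X_{\tau_0}(y)\prec N^\delta\sigma$. Proposition~\ref{pro:smooth} also shows that, up to a negligible error, $\bm1(g_p\le y)$ lies between the two values $\phi_p(W;\tau_0,y\pm N^\epsilon\sqrt{\tau_0})$. Hence
\[
|\nu\{g_p\le y\}-F_\beta(y)|\prec N^\delta\sigma+\sqrt{\tau_0}\lesssim N^{-\delta}\theta .
\]
A union bound over $N$ quantiles of $F_\beta$ and monotonicity make this uniform in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
Let $\nu$ be the point mass at $p$. Suppose that the distance in the theorem is at most $\theta\in[N^{2\delta}r,1]$, and choose $\tau_0$ as above. Proposition~\ref{pro:smooth} gives $\E|\partial_\alpha^kX_\tau|\le N^{\delta+\epsilon}\tau^{(1-k)/2}$ on $[\tau_0,1]$. Then~\eqref{eq:flow} and~\eqref{eq:cum} with $n=1$ give $|\tau\partial_\tau\E X_\tau|\lesssim N^{\delta+\epsilon}r$ on $[\tau_0,N^{1/2}]$. As before, $\theta$ improves to $N^{-\delta+2\epsilon}\theta$, and we iterate. Propositions~\ref{pro:grad} and~\ref{pro:over} are not used, so the only external input that depends on the law of $W$ is~\eqref{eq:rig}.
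\end{proof}

\subsection{Sharpness: Proof of Theorems~\ref{thm:mono} and~\ref{thm:samp}}
In Theorem~\ref{thm:mono} put $\ell:=N^{-a}\|\mathring A\|_\HS$ and $u:=\ell\chi$, so that $d(p,p')=|u-u'|^2$. In Theorem~\ref{thm:samp} put $\ell:=K$ and $u:=i$, so that $d(p,p')=|u-u'|$. Let $s^2:=(1+\ell)^{-1}$. In both cases
\begin{equation}\label{eq:growth}
\nu^{\otimes2}\{|u-u'|\le Y\}\lesssim Ys^2\quad(Y\ge1),\qquad\nu^{\otimes2}\{|u-u'|\le Y\}\gtrsim Ys^2\quad(Y\le1).
\end{equation}
The second bound follows by Cauchy--Schwarz from the boundedness of the support. The first gives $\sigma^2\lesssim s^2\log N$, so the upper bounds follow from Theorem~\ref{thm:main}.

For the lower bounds we have $s\ge N^{-1/2+c}$ for some $c>0$. We test with a rare event, whose variance cannot be cancelled by negative correlations. Fix $0<\epsilon\ll\delta\ll c$, and choose $L$ with $1-F_\beta(L)=\pi_0:=N^{-\delta}$. By~\eqref{eq:tail}, $1-F_\beta(L+2)=\pi_0N^{-o(1)}$. Let
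\[
f(y):=\min\{1,(y-L)_+\},\qquad\bar f:=\int f\,\dif F_\beta\le\pi_0,
\]
so that $\bar\phi_p=1-\E_Uf(g_p(W_\tau))$.

Integrating Proposition~\ref{pro:smooth} over $y\in[L,L+1]$ gives~\eqref{eq:hyp} for the averaged $X_\tau$, with $\Lambda=1$ and $\tau_0=N^{-1+2\epsilon}$. It also gives $\bar\phi_p=1-f(g_p)+\cO_\prec(\sqrt{\tau_0})$ at $\tau=\tau_0$. Thus, by Lemma~\ref{lem:stein}, every probability measure $\nu$ on $\cP$ satisfies
\begin{equation}\label{eq:var2}
\E\Bigl(\int f(g_p)\,\dif\nu-\bar f\Bigr)^2=\iint\cC(p,p')\,\dif\nu\,\dif\nu+\cO(N^{3\epsilon}r\sigma(\nu)),
\end{equation}
where
\[
\cC(p,p'):=\frac2{\beta N^2}\int_{\tau_0}^{N^{1/2}}\E\Tr\nabla\bar\phi_p\nabla\bar\phi_{p'}\,\dif\tau .
\]
Apply~\eqref{eq:var2} to the point masses at $p$ and $p'$ and to their average. With Theorem~\ref{thm:ann} this gives
\begin{equation}\label{eq:Cpp}
\cC(p,p')=\E f(g_p)f(g_{p'})-\bar f^2+\cO(N^{3\epsilon}r).
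\end{equation}
We claim that
\begin{equation}\label{eq:three}
\cC\ge-2\pi_0^2,\qquad\cC\ge N^{-\epsilon}\pi_0\ \text{ if }|u-u'|\le N^{-\epsilon},\qquad|\cC|\le\frac{N^\epsilon\pi_0}{|u-u'|^2}\ \text{ if }|u-u'|\ge1 .
\end{equation}

The first bound follows from~\eqref{eq:Cpp}. For the second it suffices, by~\eqref{eq:Cpp} and Theorem~\ref{thm:ann}, to show that $|g_p-g_{p'}|\le1$ w.v.h.p. In Theorem~\ref{thm:samp} this is trivial, since $p=p'$. In Theorem~\ref{thm:mono} we use eigenstate thermalisation~\cite[Theorem 2.7]{CEHKeq}. It states that for bulk indices and bounded $A$,
\[
\br{\bm u_j^D,A\bm u^D_j}=\frac{\br{A\Im M^D(\gamma^D_j)}}{\br{\Im M^D(\gamma^D_j)}}+\cO_\prec(N^{-1/2}).
\]
The left side is $\partial_x\lambda_j$ for $D=B+xA$. By Lemma~\ref{lem:MDE}, the main terms for $j=i$ and $j=i+1$ differ by $\cO(1/N)$. Hence $|g_p-g_{p'}|\prec N^{1/2}|x-x'|\sim|u-u'|$.

For the third bound we use~\eqref{eq:gradbar}. The product of the two conditional probabilities has expectation at most $2\pi_0$, by Theorem~\ref{thm:ann} applied to $W_\tau$. In Theorem~\ref{thm:mono} we conclude by~\eqref{eq:over}. In Theorem~\ref{thm:samp} the two eigenbases coincide, and we conclude by
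\[
\sum_j(1+\tau+|j-i|)^{-2}(1+\tau+|j-i'|)^{-2}\lesssim(1+\tau)^{-1}|i-i'|^{-2}.
\]

Now split the double integral in~\eqref{eq:var2} at $|u-u'|=N^{-\epsilon}$ and at $|u-u'|=\pi_0^{-1/2}$. By~\eqref{eq:growth} and~\eqref{eq:three},
\[
\E\cK^2\ge\E\Bigl(\int f(g_p)\,\dif\nu-\bar f\Bigr)^2\ge s^2\bigl(cN^{-2\epsilon}\pi_0-CN^\epsilon\pi_0^{3/2}\bigr)-N^{4\epsilon}rs\ge N^{-2\delta}s^2 .
\]
Since $\cK\prec s$, it follows that $\E\cK\ge N^{-3\delta}s$. As $\delta$ is arbitrary, both theorems are proved.\qed

\section{DBM analysis: Proof of Proposition~\ref{pro:relax}}\label{sec:DBM}

We pass to units in which the mean spacing is one. Let $Z$ be a standard Gaussian vector in the space of real symmetric or complex Hermitian matrices with the Hilbert--Schmidt norm. For $p=(D,i)$ and $\varrho:=\rho^D(\gamma_i^D)$ write
\begin{equation}\label{eq:micro}
\sH:=N\varrho\,(e^{-T/2}W+D-\gamma_i^D),\qquad\sY:=N\varrho\,(W_\tau+D-\gamma_i^D)=\sH+\sqrt{2t/\beta}\,Z,
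\end{equation}
where $t=N\varrho^2(1-e^{-T})\sim\tau$. Note that $t\le\tau$, since $\varrho\le1/\pi$. We denote the $(i+k)$-th eigenvalue of such a matrix by $\mu_k$, so that $g_p(W_\tau)=\mu_1(\sY)-\mu_0(\sY)$. Given $\sH$, the spectrum of $\sY$ has the law at time $t$ of the DBM
\begin{equation}\label{eq:DBM}
\dif\mu_k=\sqrt{2/\beta}\,\dif b_k+\sum_{l\ne k}\frac{\dif t}{\mu_k-\mu_l},
\end{equation}
started from the spectrum of $\sH$. By continuity we may assume that the initial points are distinct. For fixed noise, $\mu(t)$ is a Lipschitz function of $\mu(0)$. Its derivative is $\cU(0,t)$, where $\cU(s,t)$ is the propagator of
\begin{equation}\label{eq:par}
\dot v=\cB v,\qquad(\cB v)_k:=\sum_{l\ne k}c_{kl}(v_l-v_k),\qquad c_{kl}:=(\mu_k-\mu_l)^{-2},
\end{equation}
see~\cite{LSY,Bourgade}. The matrix $\cU(s,t)$ is doubly stochastic. All times in this section lie in $[0,N^{1/2}]$.

\subsection{Regular configurations}
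Let $I\supset[-cN,cN]$ be an interval of at most $CN$ integers. We call a random increasing sequence $(\mu_k)_{k\in I}$, independent of the noise, \emph{regular} if $\max|\mu_k|\le N^{10}$ w.v.h.p.\ and there are deterministic $\Gamma_k$ with
\begin{equation}\label{eq:reg}
|\mu_k-\Gamma_k|\prec1,\qquad\Gamma_{k+1}-\Gamma_k\sim1,\qquad|\Gamma_k-k|\lesssim1+k^2/N\qquad(|k|\le cN).
\end{equation}
We call it \emph{bounded} if $\max|\mu_k|\lesssim N$ w.v.h.p. Both properties are preserved by convex combinations.

The spectrum of $\sH$ is regular and bounded after a deterministic translation of size $\cO(\tau)$. This follows from~\eqref{eq:rig} for $W+e^{T/2}D$ and from Lemma~\ref{lem:MDE}, since $T|k|\lesssim1+k^2/N$. By interlacing, the same holds on all of $\mathcal N_\alpha$. From now on $\mu(0)$ is any regular configuration, and $J:=[-c'N,c'N]$ with $c'$ so small that $3J\subset[\Gamma_{-cN/2},\Gamma_{cN/2}]$.

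\begin{lemma}\label{lem:disp}
For $|k|\le cN/2$ and $t\ge N^{-2}$ we have $\sup_{s\le t}|\mu_k(s)-\mu_k(0)|\prec\sqrt t+t$.
\end{lemma}

\begin{proof}
Realise $\mu(s)$ as the spectrum of $\sH_0+B_s$, where $\sH_0=\operatorname{diag}\mu(0)$ and $B_s$ is a matrix Brownian motion. Put $\eta:=N^\epsilon(\sqrt t+t)$, $z:=\mu_k(0)+\ii\eta$ and $S:=|\sH_0-z|^{-1/2}$. Then $\|S\|^2\le1/\eta$ and $\|S\|_\HS^2\prec1+1/\eta$. The matrix Khintchine inequality~\cite{Tropp} and Doob's inequality give
\[
\sup_{s\le t}\|SB_sS\|\prec\sqrt t\,\|S\|\,\|S\|_\HS\prec N^{-\epsilon/2}.
\]
Thus $\pm B_s\le\frac12|\sH_0-z|$ w.v.h.p. The functions $\lambda\mapsto\lambda\pm\frac12|\lambda-z|$ are increasing, so the min-max principle gives $|\mu_k(s)-\mu_k(0)|\le\eta/2$.
\end{proof}

\subsection{Characteristics}
For an adapted solution $v$ of~\eqref{eq:par}, consider Bourgade's observable and the Stieltjes transform,
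\[
f_t(z):=\sum_k\frac{v_k(t)}{\mu_k(t)-z},\qquad m_t(z):=\sum_k\frac1{\mu_k(t)-z}.
\]
A \emph{characteristic} is a solution of $\dot z_t=-m_t(z_t)$ in the upper half plane. We write $\eta_t:=\Im z_t$. For $h(\lambda)=(\lambda-z)^{-1}$ we have
\[
h(\lambda')-h(\lambda)-h'(\lambda)(\lambda'-\lambda)=(\lambda'-\lambda)^2h(\lambda)^2h(\lambda').
\]
With this identity, It\^o's formula along an adapted characteristic becomes
\begin{equation}\label{eq:ito}
\dif f_t(z_t)=\Bigl(\frac2\beta-1\Bigr)\sum_k\frac{v_k\,\dif t}{(\mu_k-z_t)^3}-\sqrt{\frac2\beta}\sum_k\frac{v_k\,\dif b_k}{(\mu_k-z_t)^2}.
\end{equation}

\begin{lemma}\label{lem:char}
Fix $\epsilon>0$ and $s\ge0$. The following hold w.v.h.p., simultaneously for all $t\ge s$ and all $z=E+\ii\eta$ with $E\in J$ and $N^\epsilon\le\eta\le N$. Let $(z_u)_{u\le t}$ be the characteristic with $z_t=z$. Then $\Im m_u(z_u)\sim1$ and $|m_u(z_u)|\lesssim\log N$ for $u\le t$, and
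\begin{equation}\label{eq:char}
\eta_s\sim\eta+t-s,\qquad z_s-(t-s)m_s(z_s)=z+\cO_\prec(1).
\end{equation}
If $v\equiv1$ or $v=\cU(s,\cdot)\bm e_j$, then
\begin{equation}\label{eq:mult}
\Im f_t(z)=\bigl(1+\cO_\prec(\eta^{-1/2})\bigr)\Im f_s(z_s).
\end{equation}
\end{lemma}

\begin{proof}
We first explain why the estimates are simultaneous. Any continuous local martingale $\mathcal M$ started at zero, with polynomially bounded bracket, satisfies $|\mathcal M_t|\prec[\mathcal M]_t^{1/2}+N^{-10}$ uniformly in $t$. We apply this along the characteristics started at time $0$ from a polynomially fine grid and stopped at $\eta_t=1$. Since $\dot\eta_t=-\Im m_t(z_t)$, Cauchy--Schwarz shows that the distance of two characteristics grows at most by the factor $(\eta_0\eta_0'/\eta_t\eta_t')^{1/2}$. So the grid approximates all characteristics that concern us.

For $v\equiv1$, the drift in~\eqref{eq:ito} is at most $-\dot\eta_u/\eta_u^2$, and the bracket grows at rate at most $-2\dot\eta_u/\eta_u^3$. Hence
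\begin{equation}\label{eq:ll}
|m_u(z_u)-m_0(z_0)|\prec1/\eta_u .
\end{equation}
From $|m_u(z_u)|^2\lesssim N\Im m_u(z_u)/\eta_u$ we get $|z_0-z|\lesssim(Nt\log N)^{1/2}\ll N$. So $\Re z_0\in2J$, and~\eqref{eq:reg} gives $\Im m_0(z_0)\sim1$ and $|m_0(z_0)|\lesssim\log N$. By~\eqref{eq:ll} these bounds hold along the whole characteristic. Integrating $\dot z_u=-m_u(z_u)$ gives~\eqref{eq:char}.

If $v\ge0$, then $\sum_kv_k|\mu_k-z_u|^{-2}=\Im f_u(z_u)/\eta_u$. By~\eqref{eq:ito}, the drift and the bracket of $\log\Im f_u(z_u)$ both grow at rate $\cO(\eta_u^{-2})$. Since $\int_s^t\eta_u^{-2}\dif u\lesssim1/\eta$, this proves~\eqref{eq:mult}.
\end{proof}

We record the consequences. Let $E\in J$. Since $\Im m_t\sim1$, the interval $[E-CR,E+CR]$ contains $\cO_\prec(R)$ particles for $R\ge1$, and at least $cR$ particles for $N^\epsilon\le R\le N$. In particular $\mu_1(t)-\mu_0(t)\prec1$, and
\begin{equation}\label{eq:dens}
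\sum_k\frac1{R+|\mu_k(t)-E|}\prec1,\qquad\sum_k\frac1{(R+|\mu_k(t)-E|)^2}\prec\frac1R\qquad(R\ge1).
\end{equation}
Applying~\eqref{eq:mult} at $z=E+\ii N^\epsilon R$ and at $z=\mu_k(t)+\ii N^\epsilon$ gives
\begin{align}
\sum_k\frac{\cU_{kj}(s,t)}{(R+|\mu_k(t)-E|)^2}&\prec\frac1{(R+|\mu_j(s)-E|)^2},&&1+t-s\le R\le N^{3/4},\label{eq:l1}\\
\cU_{kj}(s,t)&\prec\frac{1+t-s}{(1+t-s+|\mu_k(t)-\mu_j(s)|)^2},&&\mu_k(t)\in J.\label{eq:kernel}
\end{align}
For each $s$, these hold simultaneously in all other variables. They will be used either at finitely many $s$ or integrated over $s$.

\subsection{Lipschitz regularity}

\begin{proposition}\label{pro:lip}
Fix $s\le t_1$. Let $E\in\frac12J$ and $w\in\mathbf R^I$ be possibly random, with $\sum_kw_k=0$ and $|w_k|\le(1+|\mu_k(t_1)-E|)^{-2}$. Then $w(s):=\cU(s,t_1)^{\mathsf T}w$ has zero sum, and
\[
|w_j(s)|\prec(1+t_1-s+|\mu_j(s)-E|)^{-2}.
\]
\end{proposition}

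\begin{proof}
The sum is preserved because $\cU$ is stochastic. We prove the following one-step statement. Let $1\le r\le2N^{1/2}$, $R\le r^{3/2}$ and $t_0=t_1-R\ge0$. If $\sum_kw_k=0$ and $|w_k|\le(r+|\mu_k(t_1)-E|)^{-2}$, then
\begin{equation}\label{eq:step}
|w_j(t_0)|\prec(r+R+|\mu_j(t_0)-E|)^{-2}.
\end{equation}
The proposition follows by starting from $r=N^\epsilon$, which costs $N^{2\epsilon}$, and making $\cO(|\log\epsilon|)$ steps.

If $R\le N^\delta r$, then~\eqref{eq:l1} gives~\eqref{eq:step} up to a factor $N^{2\delta}$. So we may assume that $R\ge N^\delta r$ for a fixed $\delta>0$, which forces $r\ge N^{2\delta}$. Put
\[
v(t):=\cU(t_0,t)\bm e_j,\qquad Q:=(R+|\mu_j(t_0)-E|)^{-2},\qquad A_t(z):=\frac{\Im f_t(z)}{\Im m_t(z)}.
\]
Thus $A_t(z)$ is a local average of $v(t)$.

\emph{Step 1: local averages.} Let $t\in[t_1-R/2,t_1]$ and $z=E'+\ii r$ with $|E'-E|\le2R$. Let $\zeta$ and $\zeta_*$ be the positions at time $t_0$ of the characteristics through $(t,z)$ and $(t_1,E+\ii r)$. Both have imaginary part of order $R$ and lie within $\cO_\prec(R)$ of $E$. On the segment joining them, $A_{t_0}\prec RQ$. On the same segment $|\nabla\log A_{t_0}|\lesssim1/R$, since $A_{t_0}$ is a ratio of positive harmonic functions.

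To bound $\zeta-\zeta_*$, write $t':=t-t_0\sim R$, $a_k:=(\mu_k(t_0)-\zeta)^{-1}$ and $a_k^*:=(\mu_k(t_0)-\zeta_*)^{-1}$. By~\eqref{eq:char},
\[
(\zeta-\zeta_*)\Bigl(1-t'\sum_ka_ka_k^*\Bigr)=\cO_\prec(1+|E'-E|+t_1-t).
\]
By~\eqref{eq:char} again, $\zeta-t'm_{t_0}(\zeta)$ and $\zeta_*-t'm_{t_0}(\zeta_*)$ lie in the upper half plane. This means that $t'\sum|a_k|^2\le1$ and $t'\sum|a_k^*|^2\le1$. Therefore
\[
\Re\Bigl(1-t'\sum_ka_ka_k^*\Bigr)\ge\frac{t'}2\sum_k|a_k-\overline{a_k^*}|^2\ge\frac{t'}2\sum_k(\Im a_k)^2\gtrsim1,
\]
where the last step uses the lower bound on the number of particles. Set $\bar v:=A_{t_0}(\zeta_*)\prec RQ$. From~\eqref{eq:mult} and $Rr^{-1/2}\le r$ we conclude that
\begin{equation}\label{eq:avg}
|A_t(z)-\bar v|\prec(r+|E'-E|+t_1-t)\,Q .
\end{equation}

\emph{Step 2: pointwise values.} Define a stochastic matrix $P=P(t)$ by
\[
P_{kl}:=\frac{r}{((\mu_l-\mu_k)^2+r^2)\Im m_t(\mu_k+\ii r)}\quad\text{if }|\mu_k-E|\le2R,\qquad P_{kl}:=\delta_{kl}\quad\text{otherwise}.
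\]
In the first case $(Pv)_k=A_t(\mu_k+\ii r)$. For $\kappa:=c/r$ with a small $c$, the matrix $\cB-\kappa P$ has nonnegative off-diagonal entries. Its propagator is therefore nonnegative, has row sums $e^{-\kappa(t-s)}$, and is entrywise at most $\cU(s,t)$. We apply Duhamel's formula for $\cB=(\cB-\kappa P)+\kappa P$ to $v-\bar v$. Up to a negligible error,
\[
|v_k(t_1)-\bar v|\le\kappa\int_{t_1-r\log^2N}^{t_1}\sum_l\cU_{kl}(s,t_1)\,|(Pv)_l(s)-\bar v|\,\dif s .
\]
Let $|\mu_k(t_1)-E|\le R$. By~\eqref{eq:kernel} and~\eqref{eq:dens},
\[
\cU_{kl}(s,t_1)\prec\frac r{|\mu_l(s)-\mu_k(t_1)|^2},\qquad\sum_l\cU_{kl}(s,t_1)\,|\mu_l(s)-\mu_k(t_1)|\prec r.
\]
For $|\mu_l(s)-E|\le2R$ we use~\eqref{eq:avg}. The remaining $l$ contribute
\[
\cO_\prec\Bigl(r\sum_{l}\frac{v_l(s)+\bar v}{(R+|\mu_l(s)-E|)^2}\Bigr)=\cO_\prec(rQ),
\]
by~\eqref{eq:l1} and~\eqref{eq:dens}. Hence $|v_k(t_1)-\bar v|\prec(r+|\mu_k(t_1)-E|)Q$.

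Finally, $w_j(t_0)=\sum_kw_k(v_k(t_1)-\bar v)$. The terms with $|\mu_k(t_1)-E|\le R$ sum to $\cO_\prec(Q)$ by the last bound and~\eqref{eq:dens}. The others sum to $\cO_\prec(Q)$ by~\eqref{eq:l1} and~\eqref{eq:dens}. This proves~\eqref{eq:step}.
\end{proof}

\subsection{Distant particles}
Let $g(t):=\mu_1(t)-\mu_0(t)$. For the rest of the section take $w=\bm e_1-\bm e_0$ and $E=\mu_0(t_1)$, so that $w_j(0)=\partial g(t_1)/\partial\mu_j(0)$ and $\dot w(s)=-\cB w(s)$. Proposition~\ref{pro:lip}, Lemma~\ref{lem:disp} and~\eqref{eq:dens} give
\begin{equation}\label{eq:w}
|w_j(0)|\prec\frac1{(1+t_1+|j|)^2},\qquad|w_k(s)|\prec\frac1{(1+|\mu_k(s)-E|)^2},\qquad\sum_k|w_k(s)||\mu_k(s)-E|\prec1 .
\end{equation}
The first bound is too weak to compare different densities, for which the initial data differ by $j^2/N$. The next lemma gains a factor because a distant particle exerts almost the same force on $\mu_0$ and $\mu_1$.

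\begin{lemma}\label{lem:far}
For $t_1\ge1$ and $1\le r\le c''N$, with a small constant $c''$, we have $\sum_{|j|>r}|w_j(0)|\prec t_1/r^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:w} we may assume that $r\ge N^\delta t_1$. Fix a large integer $n$ and put $\ell:=r/(6n)$. Write $\cB=\cB'+\cB''$, where $\cB''$ is the generator made of the edges $\{k,l\}$ with $|k-l|>\ell$ and $\min(|k|,|l|)\le r$. On these edges $c_{kl}\lesssim|k-l|^{-2}$, by Lemma~\ref{lem:disp}. So the total rate of $\cB''$ at any vertex is at most $C/\ell$. Let $v$ solve $\dot v=\cB'v$, where $0\le v(0)\le1$ is supported in $\{|j|>r\}$.

We first show that $v$ stays small near the origin. Let $\omega(a)$ be the maximum of $v_k(t)$ over $|k|\le a$ and $t\le t_1$. For $r/2\le a\le r-\ell$, the function
\[
\tilde v(t):=2\omega(a+\ell)\,e^{Ct/\ell}\,\cU(0,t)\bm1_{\{|j|>a-\ell\}}
\]
is a supersolution of $\dot v=\cB'v$. By~\eqref{eq:kernel}, $\sum_{j:|j-k|\ge\ell}\cU_{kj}(0,t)\prec N^{-\delta}$ for $|k|\le r$. Hence $\tilde v\ge v$ on the layer $a<|k|\le a+\ell$. No edge of $\cB'$ jumps over this layer, so the maximum principle gives $\tilde v\ge v$ on $|k|\le a$. It follows that $\omega(a-2\ell)\prec N^{-\delta}\omega(a+\ell)$. After $n$ iterations, $\omega(r/2)\prec N^{-n\delta}$.

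Next,
\[
\br{w(0),v(0)}=\br{w(t_1),v(t_1)}+\int_0^{t_1}\br{\cB''w(s),v(s)}\,\dif s.
\]
Since $n$ is large and $0\le v\le1$, it remains to show that $\sum_{|l|>r/2}|(\cB''w)_l|\prec r^{-2}$. By~\eqref{eq:w}, $\sum_{|k|>r/4}|w_k|\prec1/r$. So the terms containing a coordinate $w_k$ with $|k|>r/4$ contribute $\cO_\prec(\ell^{-1}r^{-1})$. The rest is $\sum_{|l|>r/2}|\sum_{|k|\le r/4}c_{kl}w_k|$. Here we expand
\[
c_{kl}=(\mu_l-E)^{-2}+\cO\bigl(|\mu_k-E|\,|l|^{-3}\bigr).
\]
The first term contributes $\cO_\prec(r^{-2})$, because $\sum_{|k|\le r/4}w_k=-\sum_{|k|>r/4}w_k$. The second contributes $\cO_\prec(r^{-2})$ by~\eqref{eq:w}.
\end{proof}

\begin{proposition}\label{pro:couple}
Take two regular and bounded configurations, possibly with different index sets, and drive particles with equal indices by the same Brownian motions. Then their central gaps satisfy $|g(t_1)-g'(t_1)|\prec1/t_1$ for $1\le t_1\le N^{1/2}$.
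\end{proposition}

\begin{proof}
Suppose first that the index sets agree. Then $|\mu_j(0)-\mu_j'(0)|\prec1+j^2/N$ for all $j$. We interpolate linearly between the initial data. By~\eqref{eq:w} and a dyadic sum of Lemma~\ref{lem:far}, the derivative of the gap along the interpolation is stochastically dominated by
\[
\sum_j|w_j(0)|(1+j^2/N)\prec1/t_1+t_1/N\lesssim1/t_1 .
\]

To make the index sets agree, we add clusters of $\cO(N)$ particles on the right or on the left. We show that each cluster changes $g(t_1)$ by $\cO_\prec(t_1/N)$. Consider a cluster $\mathcal A$ starting at $R+1,R+2,\dots$, where $C'N\le R\le N^9$ and $C'$ is large. The enlarged configuration is regular, and it is bounded for $R=C'N$. By Weyl's inequality in the matrix model, the cluster stays at distance of order $R$ from the other particles. We have
\[
\partial_Rg(t_1)=\sum_{l\in\mathcal A}w_l(0)=\int_0^{t_1}\sum_{l\in\mathcal A,\,k\notin\mathcal A}c_{kl}(w_k-w_l)\,\dif s .
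\]
Here $w_l\prec R^{-2}$ for $l\in\mathcal A$, so that $\sum_{k\notin\mathcal A}w_k\prec N/R^2$. Moreover $c_{kl}=(\mu_l-E)^{-2}+\cO(|\mu_k-E|R^{-3})$. Thus~\eqref{eq:w} gives $\partial_Rg(t_1)\prec t_1N/R^3$, which integrates to $t_1/N$. For $R=N^9$ the cluster adds a drift $\cO(N^{-8})$ to the other particles. By the maximum principle it moves them by $\cO(N^{-7})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:relax}]
Let $G_n$ be the rescaled central gap of the $n\times n$ GOE or GUE. By~\eqref{eq:micro}, for $n\in[N,2N]$ and any $t_1\le N^{1/2}$, it is distributed as $g(t_1)$ for a regular and bounded initial configuration. Proposition~\ref{pro:couple} with $t_1=N^{1/2}$ shows that the laws of $G_N$ and $G_n$ are within L\'evy distance $N^{-1/2+\epsilon}$. We sum this bound over the dimensions $2^kN$ and use that $F_\beta$ is the limit and is Lipschitz. This gives
\[
\sup_y|\Prob(G_N\le y)-F_\beta(y)|\lesssim N^{-1/2+\epsilon}.
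\]
Now apply Proposition~\ref{pro:couple} with $t_1=t$ to the spectrum of $\sH$ and an independent Gaussian configuration. The case $t\le1$ is trivial. Conditioning on $W$, we obtain $|\phi_p-F_\beta(y)|\prec1/\tau$. The same holds after any deterministic change of one entry by at most one. A net argument based on~\eqref{eq:crude} gives the supremum over $\mathcal N_\alpha$.
\end{proof}

\section{Gaussian smoothing: Proof of Propositions~\ref{pro:smooth} and~\ref{pro:grad}}\label{sec:smooth}

Let $s:=\sqrt{2t/\beta}$, $\sY=\sH+sZ$ and $\Phi_t(\sH):=\Prob_Z(\mu_1(\sY)-\mu_0(\sY)\le y)$. In the setting of~\eqref{eq:micro} we have $\phi_p=\Phi_t(\sH)$. Differentiating the Gaussian density shows that, for bounded measurable $\Psi$ and any direction $\Delta$,
\begin{equation}\label{eq:crude}
|\partial_\Delta^k\E_Z\Psi(\sH+sZ)|\le C_k\bigl(\|\Delta\|_\HS/s\bigr)^k\bigl(\E_Z|\Psi(\sY)|^2\bigr)^{1/2}.
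\end{equation}
A change of one entry of $W$ has $\|\Delta\|_\HS\sim N$. The next lemma removes this loss. By invariance, $\Phi_t$ is a function of the eigenvalues of $\sH$, and $\partial_j$ denotes the derivative in $\mu_j(\sH)$.

\begin{lemma}\label{lem:mall}
Let $N^{-2}\le t\le2$. Let $\sH$ be random and independent of $Z$, with $\|\sH\|\le N^2$ w.v.h.p., and put $G:=(\sY-\ii)^{-1}$. Assume that $|\mu_0(\sY)|+|\mu_1(\sY)|+\Tr|G|\prec1$.
\begin{enumerate}
\item Let $\Delta=\bm a\bm b^*+\bm b\bm a^*$, where $\bm a,\bm b$ are deterministic vectors of norm at most $N$ with $\br{\bm a,|G|\bm a}+\br{\bm b,|G|\bm b}\prec1$. Then $|\partial_\Delta^k\Phi_t(\sH)|\prec t^{-k/2}$ for each fixed $k\ge1$.
\item We have $|\partial_j\Phi_t(\sH)|\prec t^{-1/2}(1+|\mu_j(\sH)|)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:crude}, we may replace the indicator of the gap event by
\[
\Psi:=\bm1(\mu_1-\mu_0\le y)\,\bm1(|\mu_0|,|\mu_1|<N^\epsilon).
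\]
Let $\psi$ be a smooth cutoff, equal to one on $[-N^\epsilon,N^\epsilon]$ and supported in $[-2N^\epsilon,2N^\epsilon]$, with bounded derivatives. Let $\sY=\sH+h\Delta+sZ$ now depend on a real parameter $h$, and put
\[
V:=\psi(\sY)\,\Delta\,\psi(\sY).
\]
Suppose first that $\Psi$ is a smooth function of $(\mu_0,\mu_1)$ supported in $(-N^\epsilon,N^\epsilon)^2$. Then $\nabla\Psi$ is a combination of spectral projections on which $\psi(\sY)=1$. Hence, almost surely,
\[
\partial_h\Psi=\Tr(\Delta\nabla\Psi)=\Tr(V\nabla\Psi)=s^{-1}\Tr(V\nabla_Z\Psi).
\]
Let $\nabla_Z^*$ be the Gaussian divergence, that is, the adjoint of $\nabla_Z$ in $L^2(Z)$. Repeated integration by parts gives
\begin{equation}\label{eq:ibp}
\partial_h^k\E_Z\Psi=\E_Z\Psi S_k,\qquad S_0:=1,\qquad S_{k+1}:=\partial_hS_k+s^{-1}\nabla_Z^*(S_kV).
\end{equation}
By approximation, \eqref{eq:ibp} also holds for the indicator $\Psi$.

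Meyer's inequality~\cite[Proposition 1.5.7]{Nualart} states that $\nabla_Z^*$ maps the Gaussian Sobolev space $\mathbb D^{m+1,q}$ of vector fields boundedly to $\mathbb D^{m,q}$ for $1<q<\infty$, with constants independent of the dimension. Since $\partial_h$ commutes with $\nabla_Z^*$, induction and H\"older's inequality give, for some $q=q(k)$,
\begin{equation}\label{eq:meyer}
\E_Z|S_k|\lesssim\Theta/s+(\Theta/s)^k,\qquad\Theta:=\max_{m+l\le k}\bigl(\E_Z\|\nabla_Z^m\partial_h^lV\|_\HS^q\bigr)^{1/q}.
\end{equation}
Here $\|\cdot\|_\HS$ is the Euclidean norm of the tensor. We now bound $\Theta$ at $h=0$.

By the Helffer--Sj\"ostrand formula, $\psi(\sY)$ is an integral of $G(z):=(\sY-z)^{-1}$ over $|\Re z|\le2N^\epsilon$, $|\Im z|\le1$. The weight can be taken to be $\cO(|\Im z|^n)$ for any fixed $n$. On this domain $|G(z)|\lesssim N^\epsilon|\Im z|^{-1}|G|$. In case~(1), therefore,
\begin{equation}\label{eq:blocks}
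\|G(z)\|_\HS+\|G(z)\bm x\|+|\br{\bm x,G(z)\bm x'}|\prec N^\epsilon/|\Im z|,\qquad\bm x,\bm x'\in\{\bm a,\bm b\}.
\end{equation}
A derivative of $V$ is an integral of products of resolvents. Consecutive resolvents are separated either by $\Delta$ or by $s\mathsf E$, where $\mathsf E$ is the direction of a $Z$-derivative. Summing over an orthonormal basis of directions, we have $\sum_{\mathsf E}\|X\mathsf EX'\|_\HS^2\le\|X\|_\HS^2\|X'\|_\HS^2$. So the tensor norm of a product is at most a constant times the product of the Hilbert--Schmidt norms of its blocks, which have the form $G(z)$ or $G(z_1)\Delta\cdots\Delta G(z_n)$. By~\eqref{eq:blocks}, each block is $\cO_\prec(N^{C\epsilon})$ times negative powers of the imaginary parts, which the weights absorb. Thus $\Theta\prec N^{C\epsilon}$, and~(1) follows from~\eqref{eq:ibp} and~\eqref{eq:meyer}.

For~(2), work in an eigenbasis of $\sH$ and take $k=1$ and $\Delta=\bm e_j\bm e_j^*$. Each product in $V$ and $\nabla_ZV$ contains exactly one block $G(z)\Delta G(z')$. It therefore suffices to prove that $\|G\bm e_j\|^2=\Im G_{jj}\prec(1+|\mu_j(\sH)|)^{-2}$. By Schur's formula,
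\[
1/G_{jj}=\mu_j(\sH)-\ii+sZ_{jj}-s^2\br{\bm z,G^{(j)}\bm z},
\]
where $\bm z$ is a Gaussian vector independent of the resolvent $G^{(j)}$ of the minor. By interlacing, $\Tr|G^{(j)}|\prec1$. Hence $1/G_{jj}=\mu_j(\sH)+\cO_\prec(1)$. Together with $|G_{jj}|\le1$ and $\Im G_{jj}=|G_{jj}|^2\,\Im(-1/G_{jj})$, this gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:smooth}]
The matrix $\sY$ in~\eqref{eq:micro} is an affine image of the deformed Wigner matrix $W_\tau+D$. By~\eqref{eq:rig}, it satisfies the assumptions of Lemma~\ref{lem:mall}, with $\bm a,\bm b$ multiples of coordinate vectors of norm $\cO(\sqrt N)$. Indeed, the bulk eigenvectors are delocalised, and all other eigenvalues of $\sY$ are at distance $\gtrsim N$ from the origin. The same is true after a deterministic change of one entry, which we regard as part of $D$. Every $\partial_\alpha^k$ is a linear combination of such derivatives $\partial_\Delta^k$. With a net argument based on~\eqref{eq:crude}, this proves the first claim for $t\le2$.

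For $t\ge2$, condition on the Gaussian part of variance $t-1$ and apply Lemma~\ref{lem:mall} to the remaining part. This gives $\sup_{\mathcal N_\alpha}|\partial_\alpha^n\phi_p|\prec1$ for every $n$. The Landau--Kolmogorov inequality on $\mathcal N_\alpha$ and Proposition~\ref{pro:relax} then give $\sup_{\mathcal N_\alpha}|\partial_\alpha^k\phi_p|\prec\tau^{-1+k/n}$, and $n$ is arbitrary.

Finally, let $\tau\le1$. Lemma~\ref{lem:disp} and Weyl's inequality give $|g_p(W_\tau)-g_p(W)|\prec\sqrt\tau$. On the event $|g_p-y|\ge N^\epsilon\sqrt\tau$, the indicator $\bm1(g_p(W_\tau)\le y)$ therefore differs from $\bm1(g_p\le y)$ only with negligible $U$-probability. The last claim follows from~\eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:grad}]
The eigenvectors of $\sH$ are those of $W+e^{T/2}D$, and $a_{i+j}=\varrho e^{-T/2}\partial_j\Phi_t$. For $t\le2$ the bound follows from Lemma~\ref{lem:mall}(2) and~\eqref{eq:reg}. For $t\ge2$ we have $\Phi_t=\E\Phi_1(\mu(t-1))$, where the expectation is over the DBM. Hence
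\[
\partial_j\Phi_t=\E\sum_k\partial_k\Phi_1(\mu(t-1))\,\cU_{kj}(0,t-1).
\]
The vector $(\partial_k\Phi_1)_k$ has zero sum by translation invariance. By Lemma~\ref{lem:mall}(2), it is $\cO_\prec((1+|\mu_k(t-1)|)^{-2})$. Proposition~\ref{pro:lip} therefore gives $|\partial_j\Phi_t|\prec(t+|j|)^{-2}$, which is stronger than the claim.

For~\eqref{eq:gradbar}, recall that $\bar\phi_p=1-\E f(g(t))$ with $f'=\bm1_{[L,L+1]}$. Its derivative in $\mu_j(0)$ is $-\E f'(g(t))w_j(0)$, and~\eqref{eq:w} applies.
\end{proof}

\section{Eigenvector overlaps: Proof of Proposition~\ref{pro:over}}\label{sec:overlap}

It suffices to prove the pointwise bound
\begin{equation}\label{eq:point}
|\br{\bm u_i^D,\bm u_{i'}^{D'}}|^2\prec\frac1{1+d(p,p')},\qquad p,p'\in\cP.
\end{equation}
To see this, abbreviate $d=d(p,p')$. In~\eqref{eq:over}, the terms with $|j-i|>c(1+d)$ contribute $\cO(\log N/(1+d))$, because $\sum_j|\br{\bm u_j^D,\bm u_k^{D'}}|^2=1$. The same holds for the terms with $|k-i'|>c(1+d)$. If $c$ is small, the remaining pairs lie in the bulk and their $d$-distance is comparable to $d$, so~\eqref{eq:point} applies to them.

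\subsection{Unit variance on the diagonal}
Assume first that $\E\chi_{\mathrm d}^2=1$. Subtracting multiples of the identity, we may take $D$ and $D'$ traceless. Put $E=\gamma_i^D$, $E'=\gamma_{i'}^{D'}$, $M=M^D(E)$ and $M'=M^{D'}(E')$. The decorrelation theorem of~\cite{CEHK}, see Eq.~(1.2) there, states that for bulk indices
\begin{equation}\label{eq:CEHK}
|\br{\bm u_i^D,\bm u_{i'}^{D'}}|^2\prec\frac1N\,\frac1{\br{(D-D')^2}+|E-E'|^2+\mathrm{LT}},\qquad
\mathrm{LT}:=\Bigl|E-E'-\frac{\br{M(D-D')M'^*}}{\br{MM'^*}}\Bigr|\wedge1 .
\end{equation}
Let $\varepsilon:=|E-E'|+\br{(D-D')^2}^{1/2}$. If $\varepsilon\ge c$, then~\eqref{eq:CEHK} gives~\eqref{eq:point}, since $d\lesssim N$. Otherwise Lemma~\ref{lem:MDE} gives $\br{MM'^*}=1+\cO(\varepsilon)$ and
\[
\frac{i-i'}N=\rho^D(E)\,\br{M(E-E'-D+D')M'^*}+\cO(\varepsilon^2).
\]
So $|i-i'|/N\lesssim\mathrm{LT}+\varepsilon^2$, and~\eqref{eq:point} follows again.

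\subsection{General diagonal}
We condition on the diagonal of $W$, which has norm $\cO_\prec(N^{-1/2})$, and absorb it into $D$ and $D'$. This does not change $d(p,p')$. So we may assume that $W$ has zero diagonal. Let $\Xi$ be an independent diagonal matrix with i.i.d.\ uniform entries $\pm N^{-1/2}$. Then~\eqref{eq:over} is already proved for $W+\Xi$.

Put $H=W+D$, $\tilde H=H+\Xi$, $\bm u=\bm u_i^D$, $\eta=N^{-1+\epsilon}$ and $z=\lambda_i^D+\ii\eta$. For $y\ge\eta$ let $S_y:=|H-\lambda_i^D-\ii y|^{-1/2}$. By~\eqref{eq:rig}, $\max_a(S_\eta^2)_{aa}\prec1$. The matrix Khintchine inequality gives $\|S_\eta\Xi S_\eta\|^2\prec(N\eta)^{-1}$. Hence $\|S_y\Xi S_y\|\le1/2$ for all $y\ge\eta$ w.v.h.p., and a Neumann series yields
\[
\Im(\tilde H-\lambda_i^D-\ii y)^{-1}\le2S_y^2\le2S_\eta^2 .
\]
Integrating against $\dif y/y$ over $[\eta,C]$, we obtain $|\tilde H-z|^{-1}\lesssim S_\eta^2\log N$. Since $\bm u=\sqrt\eta\,S_\eta\bm u$,
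\[
\br{\bm u,|\tilde H-z|\bm u}=\bigl\||\tilde H-z|^{-1/2}(\Xi-\ii\eta)\bm u\bigr\|^2\lesssim\eta\log N .
\]
By rigidity, the eigenvectors $\tilde{\bm u}_j$ of $\tilde H$ therefore satisfy
\[
\sum_j(1+|j-i|)\,|\br{\tilde{\bm u}_j,\bm u}|^2\prec1.
\]
The same holds for $p'$. We expand both vectors in~\eqref{eq:point} in these eigenbases and apply Cauchy--Schwarz. This bounds the left side of~\eqref{eq:point} by the left side of~\eqref{eq:over} for $W+\Xi$, up to a factor $\cO_\prec(1)$, and completes the proof.\qed

\appendix
\section{Stability of the density in the bulk}

\begin{lemma}\label{lem:MDE}
Let $\|D\|+\|D'\|\lesssim1$ and $\rho^D(E)\ge c_1$. Suppose that $\varepsilon:=|E-E'|+\br{(D-D')^2}^{1/2}$ is at most a small constant. Then $M=M^D(E)$ and $M'=M^{D'}(E')$ have bounded norm, $\br{MM^*}=1$, and $\br{|M-M'|^2}^{1/2}\lesssim\varepsilon$. In particular $|\rho^D(E)-\rho^{D'}(E')|\lesssim\varepsilon$. Moreover,
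\begin{equation}\label{eq:count}
\int_{-\infty}^E\rho^D-\int_{-\infty}^{E'}\rho^{D'}=\rho^D(E)\,\br{M(E-E'-D+D')M^*}+\cO(\varepsilon^2).
\end{equation}
Consequently, for a bulk pair $(D,i)$, small $\br{(D-D')^2}$ and $|k|\le cN$,
\[
|\gamma_i^D-\gamma_i^{D'}|\lesssim\br{(D-D')^2}^{1/2},\qquad\gamma_{i+k}^D-\gamma_i^D=\frac k{N\rho^D(\gamma_i^D)}+\cO\Bigl(\frac{k^2}{N^2}\Bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:MDE}, $M$ is normal and $\|M\|\le1/\br{\Im M}$. At real energies in the bulk, $\Im M=\br{\Im M}MM^*$. Thus $\br{MM^*}=1$ and
\[
\Re(1-\br{M^2})=2\br{(\Im M)^2}\ge2\br{\Im M}^2.
\]
Differentiating~\eqref{eq:MDE} along the segment from $(E,D)$ to $(E',D')$ gives
\[
\dot M=M(\dot E-\dot D+\br{\dot M})M,\qquad\br{\dot M}=\frac{\br{M^2(\dot E-\dot D)}}{1-\br{M^2}} .
\]
So $\br{|\dot M|^2}^{1/2}\lesssim\varepsilon$ as long as the density is at least $c_1/2$. By continuity this holds on the whole segment.

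The same formulas show that, for $\Im z>0$, the derivative of $\br{M(z)}$ in the direction $\dot D$ equals $-\partial_z\br{M(z)\dot D}$. We integrate over $\Re z$ and let $\Im z\downarrow0$. It follows that the derivative of $\int_{-\infty}^E\rho^D$ along the segment is $\pi^{-1}\br{\Im M(\dot E-\dot D)}$. This quantity varies by $\cO(\varepsilon^2)$ along the segment, which proves~\eqref{eq:count}. The bounds on the quantiles follow by inverting~\eqref{eq:count}.
\end{proof}

\end{document}
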